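# Learning Mixtures of Sparse Linear Regressions at the Optimal Rate Using Anchored Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of $L$ unknown $k$-sparse vectors in dimension $n$ from designed linear queries, where each query is answered by a random one of the vectors and its label is hidden. For every constant $L\ge2$, we determine up to constant factors the number of bounded non-adaptive queries needed under Gaussian noise. With equal mixture weights, noise level $\sigma$, and target error $\varepsilon\le\sigma$, it is

$$\Theta\big(k\log(en/k)\,(\sigma/\varepsilon)^4+(\sigma/\varepsilon)^{2L}\big).$$

With unknown weights, the exponent $2L$ becomes $4L-2$. The upper bound is attained by an efficient algorithm, *Anchored-Demixing*. It needs no quantization, separation, or norm bound, and it works for any unknown noise distribution with second moment at most $\sigma^2$. For constant $\sigma/\varepsilon$, a variant has $k\,\mathrm{polylog}(n)$ sample and time complexities. This answers both questions posed by Yin, Pedarsani, Chen, and Ramchandran at once; later recovery guarantees required either two components or lattice-valued vectors. Without noise, we recover all vectors exactly with $\Theta(k)$ queries and $\Theta(k)$ time, where earlier guarantees for exact recovery used $\Theta(k\log k)$ queries.

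## I. Introduction

Mixtures of linear regressions describe data from several populations that follow different linear models. In the sparse, query-based version introduced by Yin et al. [1], the learner chooses query vectors $x_1,\dots,x_m$ and observes

$$y_i=\langle x_i,\beta^{(\ell_i)}\rangle+w_i,\qquad \mathbb P\{\ell_i=\ell\}=q_\ell,\quad \ell\in[L].\tag{1}$$

The labels $\ell_i$ are hidden and $w_i$ is noise. The task is to estimate the sparse vectors $\beta^{(1)},\dots,\beta^{(L)}$.

Let $K$ be the total number of non-zero elements. Without noise, the Mixed-Coloring algorithm of [1] finds all but a constant fraction of them with $\Theta(K)$ queries and time, provided that no two vectors have the same non-zero value at a common coordinate. Its noisy version has cost $K\,\mathrm{polylog}(n)$. It further requires $L=2$, quantized entries, and Gaussian noise that is small relative to the quantization step. The cases of $L>2$ and of continuous alphabets were left open. They were later treated separately, in [2] and [3] respectively, without sublinear decoding time and without matching lower bounds in the presence of noise.

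We remove these restrictions together and find the optimal sample complexity. One might expect the high power of $\sigma/\varepsilon$ needed to resolve $L$ overlapping components to multiply $k\log(n/k)$. We show that it is paid only once.

### A. Algorithm Overview

We draw a constant number of random *anchor* vectors and mix them into the queries. The inner products of $\beta^{(\ell)}$ with the anchors form its *signature* $\theta_\ell$. Signatures have constant dimension, so the cost of learning them does not depend on $n$ or $k$.

Now let $a$ be a row of a compressive sensing matrix. The parameter vectors span a space of dimension at most $L$, on which the signature map is injective. Hence $\langle a,\beta^{(\ell)}\rangle$ is a *linear function of $\theta_\ell$*. Fitting a linear function takes only moments of order at most two, however many components there are. We estimate these moments near each signature by Fourier inversion, and evaluate the fitted function at that signature. In this way, $O((\sigma/\varepsilon)^4)$ unlabeled queries simulate one labeled measurement of every component, with accuracy $\varepsilon$. Ordinary sparse recovery finishes the job.

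### B. Motivation

The noisy algorithms in [1]–[3] repeat each query, learn the resulting one-dimensional mixture, and then align the results across queries. Without separation, this would cost order $(\sigma/\varepsilon)^{2L}$ samples for *every* row. Independent Gaussian queries avoid the repetition, but there is evidence that efficient algorithms then need roughly $k^2$ samples for symmetric mixtures [4], [5]. Sharing anchors across queries avoids both costs.

### C. Organization

Section II states the results and Section III compares them with earlier work. Sections IV and V describe the noiseless and noisy algorithms. Section VI concludes. Proofs are in the appendices.

## II. Main Results

Each $\beta^{(\ell)}$ has at most $k$ non-zero elements, and $n\ge3$. The number $L\ge2$ and a lower bound $q\le\min_\ell q_\ell$ are known constants. In the regime of [1], $k=\Theta(K)$. The labels are i.i.d., the noise variables are i.i.d., and the labels, noise, and design are mutually independent. All our designs are non-adaptive.

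Unless stated otherwise, $C$, $c$, and hidden constants depend only on $L$ and $q$. We write $\|\cdot\|$ for the Euclidean norm. As in [1], time means decoding time. Arithmetic, elementary functions, and lookups in the stored design have unit cost.

### A. Guarantees for the Noiseless Setting

**Theorem 1.** *Let $w_i\equiv0$, and let $\beta^{(1)},\dots,\beta^{(L)}\in\mathbb C^n$ be any distinct $k$-sparse vectors. For an absolute constant $C_0$, Anchored-Demixing uses at most $C_0k/q$ queries and recovers all $L$ vectors exactly with probability at least $1-C_0L/k$. Its running time is $O(k)$.*

Compared with Theorem 1 of [1], no fraction of the support is lost, and there is no assumption on overlapping supports. For equal weights, the bound is $O(kL)$. This improves the $O(kL\log(kL))$ bound of [2] and matches the order of the lower bound stated there.

### B. Guarantees for the Noisy Setting

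Here the parameter vectors are real. Scaling up the queries would suppress the noise, so we require $\|x_i\|_\infty\le1$. The noisy designs in [1] and [2] also have bounded entries. We consider two cases, each with an exponent $p$ and a distance between $L$-tuples.

- **Equal weights.** Here $q_\ell=1/L$ and $p=L$. We set $\operatorname{dist}(\hat\beta,\beta)=\min_\pi\max_\ell\|\hat\beta^{(\pi(\ell))}-\beta^{(\ell)}\|$, where $\pi$ ranges over permutations.
- **Unknown weights.** Here only $q_\ell\ge q$ is known, and $p=2L-1$. We let $\operatorname{dist}$ be the Hausdorff distance. Thus $\operatorname{dist}\le\varepsilon$ means that every true vector is within $\varepsilon$ of an estimate, and conversely.

In the second case, a matching cannot be required in general, because $(v,v,v')$ and $(v,v',v')$ can define the same model. A matching follows automatically when the true vectors are more than $2\varepsilon$ apart.

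**Theorem 2.** *Let the noise have any unknown distribution with $\mathbb Ew_i^2\le\sigma^2$. Let $0<\varepsilon\le\sigma$ and $\rho=\sigma/\varepsilon$. For arbitrary $k$-sparse vectors, Robust Anchored-Demixing achieves $\operatorname{dist}(\hat\beta,\beta)\le\varepsilon$ with probability at least $9/10$, in each of the following versions.*

1. *(Optimal sample complexity) It uses*
$$m=O\big(k\log(en/k)\,\rho^4+\rho^{2p}\big)$$
*queries. Decoding takes $O(m)+\rho^{O(1)}$ operations and $L$ linear programs with $O(n)$ variables and constraints.*
2. *(Sublinear time) It uses $(k\rho^4+\rho^{2p})\,\mathrm{polylog}(n)$ queries and $(k\rho^4+\rho^{O(1)})\,\mathrm{polylog}(n)$ time.*
3. *(Separated vectors) If the vectors are known to be pairwise at least $\sigma$ apart, it uses $m=O(k\log(en/k)\,\rho^2)$ queries, with decoding cost as in part 1.*

*Parts 1 and 3 also hold for vectors that are not sparse. The tolerance for $\beta^{(\ell)}$ is then $\varepsilon+t_k(\beta^{(\ell)})/\sqrt k$, where $t_k$ denotes the $\ell_1$ distance to the set of $k$-sparse vectors.*

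The failure probability can be reduced to $\delta$ at the cost of a factor $O(\log(1/\delta))$. Run that many independent copies with accuracy $\varepsilon/3$, and return an output that is within $2\varepsilon/3$ of more than half of the outputs.

If the entries lie in $\Delta\mathbb Z$, taking $\varepsilon=\min\{\sigma,\Delta/3\}$ and rounding gives exact recovery. For constant $\sigma/\Delta$, part 2 therefore implies the $K\,\mathrm{polylog}(n)$ guarantee in Theorem 2 of [1] and extends it to every constant $L$.

Parts 1 and 3 are optimal up to constant factors.

**Theorem 3.** *Let $w_i\sim\mathcal N(0,\sigma^2)$ and $0<\varepsilon\le\sigma$. In the case of unknown weights, let $q\le1/(2L-1)$. Consider any randomized non-adaptive design with $\|x_i\|_\infty\le1$, and any decoder that achieves $\operatorname{dist}\le\varepsilon$ with probability at least $2/3$ on every $k$-sparse instance. Then*

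$$m=\Omega\big(k\log(en/k)\,\rho^4+\rho^{2p}\big).$$

*If success is required only for vectors that are pairwise at least $\sigma$ apart, then $m=\Omega(k\log(en/k)\,\rho^2)$.*

## III. Related Work

### A. Mixtures of Regressions with Designed Queries

The closest results are [1]–[3]. Their noisy guarantees assume equal weights and Gaussian noise, and are summarized in Table I.

**Table I.** Noisy recovery with equal weights. Here $\Delta$ is the lattice step and $\Gamma=\|\beta^{(1)}-\beta^{(2)}\|>2\varepsilon$.

| Work | $L$ | Entries | Queries |
|---|---|---|---|
| [1] | 2 | finite lattice, $\Delta\ge4\sigma/\sqrt3$ | $k\,\mathrm{polylog}(n)$ |
| [2] | constant | lattice | $k\log^3 n\cdot e^{O((\sigma/\Delta)^{2/3})}$ |
| [3] | 2 | real | $k\log n\log k\,\big\lceil\frac{\log k}{\log(\Gamma/\varepsilon)}\big\rceil\big(\rho^4\frac{\sigma}{\Gamma}+\rho^2\big)$ |
| Theorem 2, part 1 | constant | real | $k\log(en/k)\rho^4+\rho^{2L}$ |
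| Theorem 2, part 3 | constant | real, separated | $k\log(en/k)\rho^2$ |

At constant success probability, our bounds improve on [3] even for $L=2$: use part 1 when $\Gamma<\sigma$ and part 3 otherwise. The algorithm of [3] detects its regime by adaptive sampling, whereas our non-adaptive design must be told about the separation.

For general $L$, Gandikota, Mazumdar, and Pal [6] recover supports with a number of queries polynomial in $k$, assuming a lower bound on the non-zero magnitudes. Li and Mazumdar [7] give sublinear-time support recovery for mixtures of sparse classifiers.

### B. Minimax Rates and Deconvolution

The exponent $4L-2$ for one-dimensional mixtures is due to Heinrich and Kahn [8], and Wu and Yang [9] attain it by a method of moments. Moment methods for uniform weights are studied in [10]. Fourth-root rates for two dense regressions appear in [11].

The closest statistical precedent is the work of Doss, Wu, Yang, and Zhou [12]. They split the rate for Gaussian location mixtures with bounded means into a fourth-root subspace term and a dimension-free term. Our bound has the same structure. Our signature estimator adapts the moment comparison of [9] and the reconstruction from projections of [12], and our two-point lower bound uses the usual moment matching.

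The new step is the reduction to labeled measurements in Lemma 5. It draws on deconvolution kernel regression [13], [14] and on inversion methods for random-coefficient regression [15].

### C. Coding-theoretic Methods and Sparse Recovery

The summation check and ratio test come from [1], and alignment against reference queries is used in [2] and [3]. We combine these with a cascade of erasure codes [16] and a standard peeling bound, as in [17]. Our outer decoders in the noisy setting adapt least absolute deviation regression [18], [19] and hashing with bit tests [20], [21]. We prove the versions that we need.

## IV. Anchored-Demixing Algorithm for Noiseless Recovery

### A. Primitives

**Anchored Summation Check:** Draw one anchor $g\sim\mathcal N(0,I_n)$, and put $\theta_\ell=\langle g,\beta^{(\ell)}\rangle$, where $\langle\cdot,\cdot\rangle$ is bilinear.

**Lemma 1.** *Let $a$ be independent of $g$. Almost surely, the $\theta_\ell$ are distinct and the following holds. If $y$ is a response to $a$, $y'$ is a response to $a+g$, and $y'-y=\theta_\ell$, then $y=\langle a,\beta^{(\ell)}\rangle$.*

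The mixture therefore acts as an erasure channel for each component: a labeled measurement is either obtained correctly or known to be missing.

**Peeling:** Take four tables of $B$ bins each, and place every ball in one independent uniform bin of each table. A set of balls is *peelable* if each of its non-empty subsets has a member that is alone, within that subset, in some bin.

**Lemma 2.** *A fixed set of at most $B/16$ balls is peelable with probability at least $1-2/B^2$.*

**Ratio Test:** Draw independent $z_1,\dots,z_n$ uniformly from $[1,2]$. For $S\subseteq\operatorname{supp}(\beta)$, let

$$s_0=\sum_{j\in S}z_j\beta_j,\qquad s_1=\sum_{j\in S}jz_j\beta_j.\tag{2}$$

If $|S|\ge2$, then $s_1-is_0$ is a non-zero linear form in $z$ for every $i\in[n]$. So, almost surely, $S$ is a singleton if and only if $s_0\ne0$ and $s_1/s_0\in[n]$. In that case, (2) gives the location and the value of its element.

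### B. Design of Query Vectors

We define linear forms in $\beta$, called *symbols*, in levels. Let $B\in[16k,32k)$ be a power of two, and hash the $n$ coordinates into four tables of $B$ bins. Level $0$ consists of the two forms (2) for each bin, so it has $M_0=8B$ symbols.

Given the $M_i$ symbols of level $i$, hash them into four new tables of $M_i/8$ bins. The sums over these bins are the $M_{i+1}=M_i/2$ symbols of level $i+1$. Stop at the first level $I$ with $M_I\le8\sqrt{M_0}$.

The *rows* of the design are the coefficient vectors of all symbols, with each symbol of level $I$ listed $\lceil\sqrt{M_0}\rceil$ times. For every row $a$, query both $a$ and $a+g$ exactly $\lceil7/q\rceil$ times. Also query $g$ itself $\lceil k/q\rceil$ times.

### C. Decoding Algorithm

Read the signatures from the responses to $g$. For each signature, do the following.

1. Apply the anchored summation check to every row.
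2. For $i=I-1,\dots,0$, subtract the known symbols of level $i$ from their bin sums, and recover the erased ones by peeling.
3. Recover the vector from level $0$ by ratio tests and peeling.

Step 2 removes the error floor of [1], because every bin becomes available for every component.

## V. Robust Anchored-Demixing Algorithm for Noisy Recovery

Set $r=1200L^2$ and $d=r+1$. We describe queries $x$ with $\|x\|_\infty\le d$. The algorithm actually sends $x/d$ and divides the response by $\sigma$, which replaces $\beta$ by $\beta/(d\sigma)$. We may therefore assume that $\mathbb Ew^2\le1$ and that the target accuracy is $1/(d\rho)$. In particular,

$$\mathbb P\{|w|\le2\}\ge\tfrac34,\qquad \mathbb E\cos(\omega w)\ge\tfrac12\quad\text{for }|\omega|\le1.\tag{3}$$

These are the only properties of the noise distribution that we use.

### A. Design of Query Vectors

Draw independent anchors $g_1,\dots,g_r$ uniformly from $\{\pm1\}^n$. Write $\theta(v)=(\langle g_s,v\rangle)_{s\le r}$ and $\theta_\ell=\theta(\beta^{(\ell)})$. Let $U$ be the span of the parameter vectors, and let $P_U$ be the orthogonal projection onto it.

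**Lemma 3.** *With probability at least $0.99$, for every $a\in\mathbb R^n$ there is $\lambda\in\mathbb R^r$ such that*

$$\|\lambda\|\le\|P_Ua\|\quad\text{and}\quad\langle a,\beta^{(\ell)}\rangle=\langle\lambda,\theta_\ell\rangle\ \text{ for all }\ell.\tag{4}$$

We use two types of queries.

**Signature Queries:** Let $J=L^2(r-1)+1$. Let $Z\subset\mathbb R^r$ consist of the standard basis vectors and the vectors $(1,s,\dots,s^{r-1})$ for $s=1/J,2/J,\dots,1$. We repeatedly query $\sum_sz_sg_s$ for each $z\in Z$. We also repeatedly query the zero vector, to sample the noise.

**Row Queries:** For each row $a\in[-1,1]^n$ of an outer sensing matrix, we query $a$ a constant number $R$ of times. We also make $N$ *mixed queries*

$$\xi_0a+\xi_1g_1+\dots+\xi_rg_r,$$

each with a fresh $\xi$ uniform on $[-1,1]^d$. Put $u_\ell=\langle a,\beta^{(\ell)}\rangle$ and $\zeta_\ell=(u_\ell,\theta_\ell)\in\mathbb R^d$. A mixed query with label $\ell$ returns $\langle\xi,\zeta_\ell\rangle+w$.

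### B. Decoding Algorithm

**Learning the Signatures:** We fit a one-dimensional mixture in each direction of $Z$, and choose $L$ points that agree with all the fits. Appendix B gives the details.

**Lemma 4.** *Fix the anchors and $\eta\in(0,1]$. With $O(\eta^{-2p})$ signature queries and $O(\eta^{-C})$ time, one can find $\hat\theta_1,\dots,\hat\theta_L$ such that $\operatorname{dist}(\hat\theta,\theta)\le\eta$ with probability at least $0.99$.*

**Estimating Local Moments:** The points $\zeta_\ell$ can be arbitrarily far apart, so ordinary sample moments have uncontrolled variance. We localize them with a kernel.

Let $D=2L^2$, and let $f$ be the density of the average of $D+2$ independent uniform variables on $[-1,1]$. Define

$$\kappa(\xi)=\prod_{s=0}^rf(\xi_s)e^{-\xi_s^2/2},\qquad \Psi(v)=\int\kappa(\xi)e^{\mathbf i\langle\xi,v\rangle}\,d\xi .$$

The function $\kappa$ is $D$ times continuously differentiable and is supported on $[-1,1]^d$. The Fourier transform of $f$ is an even power of a sinc function. Each factor of $\Psi$ is its convolution with a Gaussian, so $\Psi$ is continuous and strictly positive. For any real polynomial $P$ of degree at most $D$, integration by parts gives

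$$\int[P(\mathbf i\partial)\kappa](\xi)\,e^{\mathbf i\langle\xi,v\rangle}\,d\xi=P(v)\Psi(v),\qquad\text{and hence}\qquad \Psi(v)\le C(1+\|v\|)^{-D}.\tag{5}$$

Fix an estimated signature $\hat\theta_i$. For $\bar u\in\mathbb R$, put $\bar\zeta=(\bar u,\hat\theta_i)$. From the mixed queries and their responses $(\xi^{(t)},y_t)$, compute

$$\hat\Lambda_{\bar u}(P)=\frac{2^d}N\sum_{t=1}^N\operatorname{Re}\Big([P(\mathbf i\partial)\kappa](\xi^{(t)})\,e^{\mathbf i(y_t-\langle\xi^{(t)},\bar\zeta\rangle)}\Big).$$

By (5), its expectation is

$$\Lambda_{\bar u}(P)=\sum_{j=1}^L\pi_jP(\zeta_j-\bar\zeta),\qquad \pi_j=q_j\,(\mathbb E\cos w)\,\Psi(\zeta_j-\bar\zeta)>0.\tag{6}$$

For each monomial $P$, the summands of $\hat\Lambda_{\bar u}(P)$ are bounded by a constant, whatever the parameter vectors are.

**Demixing a Row:** Write $v=(v_0,v')\in\mathbb R\times\mathbb R^r$. Given a tolerance $\tau$, we proceed as follows.

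1. Among the $R$ responses to $a$, let $\bar u$ be the one that maximizes $\hat\Lambda_{\bar u}(1)$.
2. With $P_{\alpha,\gamma}(v)=(v_0-\alpha-\langle\gamma,v'\rangle)^2$, find the minimizer $(\hat\alpha,\hat\gamma)\in\mathbb R\times\mathbb R^r$ of
$$\hat\Lambda_{\bar u}(P_{\alpha,\gamma})+2(d+1)\tau\,(1+\alpha^2+\|\gamma\|^2).\tag{7}$$
3. Output $\hat u=\bar u+\hat\alpha$. If the quadratic (7) is not strictly convex, output $0$.

The same row queries serve all $L$ signatures.

**Lemma 5.** *Fix $H\ge1$ and $\delta>0$, on which the constants below may depend, and let $\eta>0$ be at most a sufficiently small constant. Fix anchors satisfying (4), the estimated signatures, and a row with $\|P_Ua\|\le H$.*

1. *Suppose $\|\hat\theta_i-\theta_\ell\|\le\eta$. With $\tau=\eta^2$, $R=O(1)$, and $N=O(\eta^{-4})$, the procedure takes $O(N)$ time and gives $|\hat u-u_\ell|\le C\eta$ with probability at least $1-\delta$.*
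2. *Suppose instead that the signatures are pairwise at least $1/d$ apart, and that $\|\hat\theta_j-\theta_j\|\le\eta^{1/p}$ for all $j$. Then a modification of steps 2 and 3 gives the same conclusion, for $i=\ell$, with $N=O(\eta^{-2})$.*

**Sparse Recovery:** We now have labeled measurements, a small fraction of which may be arbitrarily wrong. Parts 1 and 3 of Theorem 2 use the following outer matrix and decoder.

**Lemma 6.** *Let $A$ be uniform on $\{\pm1\}^{M\times n}$, where $M=\lceil C_1k\log(en/k)\rceil$ and $C_1$ is a large absolute constant. With probability at least $0.99$, the following holds for all $\beta\in\mathbb R^n$, $\hat u\in\mathbb R^M$, and $\eta\ge0$. If $|\hat u_t-(A\beta)_t|\le\eta$ for all but at most $M/1024$ indices $t$, then every minimizer $\hat\beta$ of*

$$\frac1M\|\hat u-Av\|_1+\frac{\|v\|_1}{32\sqrt k}\tag{8}$$

*satisfies $\|\hat\beta-\beta\|\le32\eta+t_k(\beta)/\sqrt k$.*

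Part 2 uses hashing and Hadamard transforms instead, as described in Appendix D.

## VI. Conclusions

Anchored queries reduce a mixture of sparse regressions to labeled compressive sensing, after a one-time cost that does not depend on the dimension. The reduction gives exact noiseless recovery in linear time. With noise, it gives the optimal non-adaptive sample complexity for every constant number of components.

Our constants are large, and in the noisy setting they grow rapidly with $L$, so we make no claim of practical improvement over Mixed-Coloring. Three questions remain: the optimal dependence on $L$, the gain from adaptive queries, and whether one algorithm can attain both the optimal noisy sample complexity and $k\,\mathrm{polylog}(n)$ time.

## Appendix A. Proof of Theorem 1

### A. Proof of Lemma 1

For $i\ne\ell$, the variable $\langle g,\beta^{(i)}-\beta^{(\ell)}\rangle$ has no atoms. This proves that the signatures are distinct. If $y'$ has label $i$ and $y$ has label $j$, the equation $y'-y=\theta_\ell$ reads

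$$\langle g,\beta^{(i)}-\beta^{(\ell)}\rangle=\langle a,\beta^{(j)}-\beta^{(i)}\rangle .$$

Almost surely, this fails for all triples with $i\ne\ell$. When $i=\ell$, it says that $y=\langle a,\beta^{(\ell)}\rangle$. ∎

### B. Proof of Lemma 2

Let the set have $s\le B/16$ balls. A subset of size $t\ge2$ with no isolated member occupies at most $t/2$ bins in each table. In one table, this has probability at most

$$\binom B{\lfloor t/2\rfloor}\Big(\frac t{2B}\Big)^t\le\Big(\frac{et}{2B}\Big)^{t/2}.$$

By a union bound, the failure probability is at most

$$\sum_{t=2}^s\Big(\frac{es}t\Big)^t\Big(\frac{et}{2B}\Big)^{2t}\le\sum_{t=2}^s\Big(\frac t{2B}\Big)^t\le\frac1{4B^2}\sum_{t\ge2}t^2\,32^{2-t}\le\frac2{B^2}.\qquad∎$$

### C. Error Probability

Fix $\ell$. Its signature is unseen with probability at most $e^{-k}$.

Call a row *missed* if one of its two batches contains no response with label $\ell$. These events are independent across rows and independent of the design. Each has probability at most $2e^{-7}<1/256$. By Lemma 1, step 1 returns the value of every row that is not missed, and never returns a wrong value.

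Some symbol of level $I$ is missed in all its copies with probability at most $M_I\,256^{-\sqrt{M_0}}$.

For $i<I$, the Chernoff bound shows that more than $M_i/128$ symbols of level $i$ are missed with probability at most $e^{-M_i/768}$. Otherwise, by Lemma 2, the missed set is peelable except with probability $128/M_i^2$. When it is peelable, level $i$ is recovered from level $i+1$.

Finally, the support of $\beta^{(\ell)}$ is peelable except with probability $2/B^2$.

The numbers $M_i$ with $i<I$ form a geometric sequence and exceed $8\sqrt{M_0}$. All these probabilities therefore sum to $O(1/k)$, with an absolute constant. A union bound over $\ell$ gives the stated probability.

### D. Sample and Time Complexities

There are at most $18M_0=O(k)$ rows, and hence $O(k/q)$ queries. Step 1 takes constant time per row. For peeling, we keep a queue of bins that contain exactly one unknown. Each symbol or recovered coordinate updates four bins, so the total time is $O(k)$. ∎

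## Appendix B. Proofs of Lemmas 3 and 4

### A. Proof of Lemma 3

Let the columns of $V$ be an orthonormal basis of $U$, and put $S=\frac1r\sum_sV^{\rm T}g_sg_s^{\rm T}V$. Then $\mathbb ES=I$. Since $\mathbb E\langle g_1,v\rangle^4\le3$ for unit vectors $v$,

$$\mathbb E\|S-I\|_F^2\le\frac{\mathbb E\|V^{\rm T}g_1\|^4}r\le\frac{3L^2}r.$$

Thus $\|S-I\|_F\le1/2$ with probability at least $0.99$. On this event, $\|\theta(v)\|^2\ge\frac r2\|v\|^2\ge\|v\|^2$ for all $v\in U$. So $\theta(v)\mapsto\langle a,v\rangle$ is a well-defined linear functional on $\theta(U)$, of norm at most $\|P_Ua\|$. Let $\lambda$ be the vector that represents it. ∎

### B. One-dimensional Estimation

Fix $z\in Z$. Put $t_\ell=\langle z,\theta_\ell\rangle$ and $\nu=\sum_\ell q_\ell\delta_{t_\ell}$. Let $\tau$ be the reciprocal of a sufficiently large integer. We show that $O(\tau^{-2})$ queries give a tuple $T_z$ satisfying

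$$\operatorname{dist}\big(T_z,(t_\ell)_\ell\big)\le C\tau^{1/p},\tag{9}$$

except with probability $0.01/|Z|$.

**The estimator.** Write $\phi$ for characteristic functions and $\|\cdot\|_*$ for the norm of $L^2[0,1]$. Let $\hat\phi_y$ and $\hat\phi_w$ be the empirical characteristic functions of the responses and of the noise samples. With $N_0$ samples, each has mean squared error at most $1/N_0$. So, for $N_0=C\tau^{-2}$, the following hold with the required probability:

- $\|\hat\phi_y-\phi_w\phi_\nu\|_*\le\tau$ and $\|\hat\phi_w-\phi_w\|_*\le\tau$.
- Each $t_\ell$ is within $2$ of one of the first $C$ responses. This uses (3).

A *candidate* is a probability measure with $L$ atoms, repetitions allowed, each of which lies in $\tau\mathbb Z$ and within $3$ of one of those $C$ responses. In the case of equal weights, its weights are $1/L$. Otherwise they are multiples of $\tau$ that are at least $q/2$.

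Let $\hat\nu$ minimize $\|\hat\phi_y-\hat\phi_w\phi_{\nu'}\|_*$ over candidates $\nu'$, and let $T_z$ list its atoms. There are $O(\tau^{-2L})$ candidates. The squared objective is an explicit finite sum of integrals of exponentials, so the time is $\tau^{-O(1)}$.

For every $\nu'$, the objective is within $2\tau$ of $\|\phi_w(\phi_\nu-\phi_{\nu'})\|_*$. Rounding $\nu$ gives a candidate with $\|\phi_\nu-\phi_{\nu'}\|_*\le(2L+1)\tau$. Since $|\phi_w|\ge1/2$ on $[0,1]$ by (3), we obtain

$$\|\phi_\nu-\phi_{\hat\nu}\|_*\le C\tau.\tag{10}$$

**Mapping to the circle.** We claim that some $\omega\in[0,1/(2L)]$ satisfies

$$\max_{1\le j\le2L}|\phi_\nu(j\omega)-\phi_{\hat\nu}(j\omega)|\le C\tau,\qquad |e^{\mathbf i\omega t}-e^{\mathbf i\omega t'}|\ge c\min\{1,|t-t'|\}\tag{11}$$

for all $t,t'$ among the atoms of $\nu$ and $\hat\nu$.

Choose $\omega$ uniformly. By (10) and Markov's inequality, the first condition holds with probability at least $3/4$ when $C$ is large.

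For the second condition, let $s=|t-t'|>0$. Failure requires $\omega s$ to be within $h_0=\frac\pi2c\min\{1,s\}$ of $2\pi\mathbb Z$. Since $\omega s$ is uniform on $[0,s/(2L)]$, this has probability at most $h_0/\pi+8Lh_0/s\le(\frac12+4\pi L)c$. There are at most $2L^2$ pairs, so taking $c$ small proves the claim.

Let $\mu$ and $\hat\mu$ be the images of $\nu$ and $\hat\nu$ under $t\mapsto e^{\mathbf i\omega t}$. Their complex moments of order at most $2L$ differ by at most $C\tau$.

Put $h=C'\tau^{1/p}$ for a large constant $C'$, with $\tau$ small enough that $h\le1$ and $4Lh<c$. Draw open discs of radius $h$ around the atoms of $\mu$ and $\hat\mu$. By increasing $h$ slightly, we may assume that no two discs are tangent. Let $\Omega$ be a connected component of their union. Its boundary has length at most $4\pi Lh$ and stays at distance at least $h$ from every atom.

**Equal weights.** Let $F$ and $\hat F$ be the monic polynomials of degree $L$ whose roots are the atoms of $\mu$ and $\hat\mu$, with multiplicity. By Newton's identities, their coefficients differ by at most $C\tau$. On $\partial\Omega$ we therefore have

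$$|F-\hat F|\le C\tau<h^L\le|F|.$$

By Rouché's theorem, $\Omega$ contains equally many roots of $F$ and $\hat F$.

**Unknown weights.** Let $x_1,\dots,x_s$, with $s\le2L$, be the distinct atoms of $\mu$ and $\hat\mu$. The polynomial interpolating $\mathbf 1_\Omega$ at these points has Newton form $\sum_{j\le s}a_j\prod_{i<j}(x-x_i)$, where

$$a_j=\frac1{2\pi\mathbf i}\oint_{\partial\Omega}\frac{dx}{\prod_{i\le j}(x-x_i)},\qquad |a_j|\le2Lh^{1-j}\le2Lh^{-p}.$$

Its degree is below $2L$ and its coefficients are $O(h^{-p})$. Integrating it against $\mu-\hat\mu$ gives

$$|\mu(\Omega)-\hat\mu(\Omega)|\le C\tau h^{-p}<q/2.$$

Every atom has mass at least $q/2$, so $\Omega$ contains atoms of both measures.

In both cases, atoms in the same component are within $4Lh$ of each other. By (11), the corresponding real atoms are within $4Lh/c$. This proves (9).

### C. Proof of Lemma 4

Suppose (9) holds for all $z\in Z$, and denote its right side by $\eta'$. Let $G\subset\mathbb R^r$ be the Cartesian product of the tuples $T_z$ for the $r$ basis vectors. Choose $\hat\theta\in G^L$ to minimize

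$$\max_{z\in Z}\ \operatorname{dist}\big(T_z,(\langle z,\hat\theta_i\rangle)_i\big).$$

This is a search over constantly many tuples. Each $\theta_\ell$ is within $\eta'$, coordinatewise, of a point of $G$, so the minimum is at most $(r+1)\eta'$. Hence, in every direction of $Z$, the projections of $\hat\theta$ and $\theta$ are at distance at most $(r+2)\eta'$.

Any $r$ of the $J$ vectors $(1,s,\dots,s^{r-1})$ form an invertible Vandermonde matrix. So there is $c>0$ such that, for every $v$, at most $r-1$ of them satisfy $|\langle z,v\rangle|<c\|v\|$. Since $J>L^2(r-1)$, one direction $z$ satisfies

$$|\langle z,\hat\theta_i-\theta_\ell\rangle|\ge c\|\hat\theta_i-\theta_\ell\|\quad\text{for all }i,\ell.$$

It follows that $\operatorname{dist}(\hat\theta,\theta)\le(r+2)\eta'/c$. Taking $\tau$ to be a small constant multiple of $\eta^p$ completes the proof. ∎

## Appendix C. Proof of Lemma 5

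### A. Localization

Take $\tau=\eta^2$ in part 1 and $\tau=\eta$ in part 2, and let $N=\lceil C\tau^{-2}\rceil$.

By (3), each response to $a$ is within $2$ of $u_\ell$ with probability at least $3q/4$. For a large constant $R$, some response has this property with probability at least $1-\delta/2$.

Condition on these $R$ responses, which are independent of the mixed queries and their responses. By Chebyshev's inequality and a union bound, with probability at least $1-\delta/2$,

$$|\hat\Lambda_{\bar u}(P)-\Lambda_{\bar u}(P)|\le\tau\tag{12}$$

for all $R$ values of $\bar u$ and all monomials $P$ of degree at most $D$. Assume both events from now on.

Let $b=\frac q8\min_{\|v\|\le3}\Psi(v)>0$. Since $\eta$ is small, $\tau\le b$ and $\|\hat\theta_i-\theta_\ell\|\le1$. A response $\bar u$ within $2$ of $u_\ell$ has $\Lambda_{\bar u}(1)\ge4b$. By (12), the selected $\bar u$ therefore has $\Lambda_{\bar u}(1)\ge2b$.

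By (6), some $j$ then satisfies $\Psi(\zeta_j-\bar\zeta)\ge2b$, and (5) gives $\|\zeta_j-\bar\zeta\|\le C$. This $j$ need not equal $\ell$. However, it satisfies $\|\theta_j-\theta_\ell\|\le C+1$, so (4) gives $|u_j-u_\ell|\le H(C+1)$. Thus $\zeta_\ell$ is also within a constant of $\bar\zeta$. Since $\Psi$ is positive and continuous,

$$|u_\ell-\bar u|\le C\qquad\text{and}\qquad\pi_\ell\ge c.\tag{13}$$

We now drop the subscript $\bar u$.

### B. Proof of Part 1

Write $W(\alpha,\gamma)=(d+1)\tau(1+\alpha^2+\|\gamma\|^2)$. By (12) and the Cauchy–Schwarz inequality,

$$|\hat\Lambda(P_{\alpha,\gamma})-\Lambda(P_{\alpha,\gamma})|\le\tau(1+|\alpha|+\|\gamma\|_1)^2\le W(\alpha,\gamma).$$

So the objective (7) lies between $\Lambda(P_{\alpha,\gamma})+W$ and $\Lambda(P_{\alpha,\gamma})+3W$. In particular, it is a quadratic bounded below by $W$, and is therefore strictly convex.

Let $\lambda$ be as in (4), and put $\alpha^*=\langle\lambda,\hat\theta_i\rangle-\bar u$. For every $j$,

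$$u_j-\bar u-\alpha^*-\langle\lambda,\theta_j-\hat\theta_i\rangle=0,$$

so $\Lambda(P_{\alpha^*,\lambda})=0$. Moreover, $\|\lambda\|\le H$ and $|\alpha^*|\le H\eta+|u_\ell-\bar u|\le C$. Comparing the minimizer with $(\alpha^*,\lambda)$ gives

$$\Lambda(P_{\hat\alpha,\hat\gamma})+W(\hat\alpha,\hat\gamma)\le3W(\alpha^*,\lambda)\le C\tau .$$

Every term on the left is non-negative. Hence $\|\hat\gamma\|\le C$ and

$$\pi_\ell\big(u_\ell-\bar u-\hat\alpha-\langle\hat\gamma,\theta_\ell-\hat\theta_i\rangle\big)^2\le C\tau.$$

With (13), this yields $|\hat u-u_\ell|\le C\sqrt\tau+C\eta\le C'\eta$.

The procedure computes constantly many averages of $N$ terms and solves a linear system of constant size. It never reads the entries of $a$, so its time is $O(N)$. ∎

### C. Proof of Part 2

Here $i=\ell$. Let $h=\eta^{1/p}$, which we may assume is at most $1/(4d)$. For $j\ne\ell$, define

$$f_j(v')=1+\frac{\langle v',\hat\theta_\ell-\hat\theta_j\rangle}{\|\hat\theta_\ell-\hat\theta_j\|^2},\qquad Q(v)=\prod_{j\ne\ell}f_j(v')^p .$$

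The modified procedure outputs $\hat u=\bar u+\hat\Lambda(v_0Q)/\hat\Lambda(Q)$.

Since $\|\hat\theta_\ell-\hat\theta_j\|\ge1/(2d)$, each $f_j$ is $2d$-Lipschitz. It equals $1$ at the origin and vanishes at $\hat\theta_j-\hat\theta_\ell$. Therefore

$$f_j(\theta_\ell-\hat\theta_\ell)\ge\tfrac12,\qquad|f_j(\theta_j-\hat\theta_\ell)|^p\le(2d)^p\eta.$$

The polynomials $Q$ and $v_0Q$ have bounded coefficients and degree at most $p(L-1)+1\le D$. For $j\ne\ell$, the factor $f_j^p$ is $O(\eta)$ at $\zeta_j-\bar\zeta$, and the decay in (5) absorbs the other factors. So each such $j$ contributes $O(\eta)$ to both $\Lambda(Q)$ and $\Lambda(v_0Q)$.

Put $s=\pi_\ell Q(\zeta_\ell-\bar\zeta)$, which is at least a positive constant by (13). Then (12) gives

$$\hat\Lambda(Q)=s+O(\eta),\qquad\hat\Lambda(v_0Q)=s(u_\ell-\bar u)+O(\eta).$$

Since $|u_\ell-\bar u|\le C$ and $\eta$ is small, we conclude that $|\hat u-u_\ell|\le C\eta$. ∎

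## Appendix D. Proof of Theorem 2

### A. Proof of Lemma 6

Let $s=\min\{n,128^2k\}$. We first show that, with probability at least $0.99$, all $s$-sparse vectors $v$ satisfy

$$\|Av\|\le2\sqrt M\|v\|,\qquad\|Av\|_1\ge M\|v\|/4.\tag{14}$$

The first bound is the upper restricted isometry inequality for random sign matrices. By [22], it holds with probability $1-2e^{-cM}$ when $M\ge Cs\log(en/s)$, for absolute constants $c$ and $C$.

For the second bound, fix a unit vector $v$ and a row $a$. Since $\mathbb E\langle a,v\rangle^2=1$ and $\mathbb E\langle a,v\rangle^4\le3$, Hölder's inequality gives $\mathbb E|\langle a,v\rangle|\ge1/\sqrt3$. The lower-tail inequality for sums of non-negative variables then gives

$$\mathbb P\{\|Av\|_1<M/2\}\le\exp\big(-M(1/\sqrt3-1/2)^2/2\big).$$

Take a union bound over $1/8$-nets of the $\binom ns$ coordinate spheres, each of size at most $17^s$. By the first bound in (14), passing from a net to its sphere loses at most $M/4$. This proves (14).

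Let $O$ be the set of inaccurate indices, and put

$$G(v)=\frac{\|(Av)_{O^c}\|_1-\|(Av)_O\|_1}M.$$

For $s$-sparse $v$, (14) and the Cauchy–Schwarz inequality give $\|(Av)_O\|_1\le M\|v\|/16$. Hence $G(v)\ge\|v\|/8$.

Let $h=\hat\beta-\beta$. Split it into blocks $h_0,h_1,\dots$ of $s$ coordinates, in decreasing order of magnitude. Then $\sum_{j\ge1}\|h_j\|\le\|h\|_1/(128\sqrt k)$, and so

$$G(h)\ge G(h_0)-2\sum_{j\ge1}\|h_j\|\ge\frac{\|h_0\|}8-\frac{\|h\|_1}{64\sqrt k}.$$

On the other hand, moving from $\beta$ to $\hat\beta$ increases the first term of (8) by at least $G(h)-2\eta$. It increases the $\ell_1$ norm by at least $\|h\|_1-2\sqrt k\|h_0\|-2t_k(\beta)$. Optimality of $\hat\beta$ therefore gives

$$G(h)+\frac{\|h\|_1}{32\sqrt k}\le2\eta+\frac{\|h_0\|}{16}+\frac{t_k(\beta)}{16\sqrt k}.$$

Combining the last two displays,

$$\|h\|\le\|h_0\|+\frac{\|h\|_1}{4\sqrt k}\le32\eta+\frac{t_k(\beta)}{\sqrt k}.\qquad∎$$

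### B. Proof of Parts 1 and 3

Let $\eta=c/\rho$. Condition on anchors and estimated signatures for which Lemmas 3 and 4 hold. Call $(i,\ell)$ *linked* if $\|\hat\theta_i-\theta_\ell\|\le\eta$. Linked pairs cover every $i$ and every $\ell$. With equal weights, they also contain a perfect matching. It therefore suffices to bound $\|\hat\beta^{(i)}-\beta^{(\ell)}\|$ for linked pairs.

Draw $A$ as in Lemma 6, independently of the anchors and signature queries. For each $i$, demix every row using $\hat\theta_i$, and solve (8) to get $\hat\beta^{(i)}$.

Each row satisfies $\mathbb E\|P_Ua\|^2\le L$. By Markov's inequality and Lemma 5, its error for a given linked pair exceeds $C\eta$ with probability at most $L/H^2+\delta$. Choose $H$ and $\delta$ so that this is at most $1/(102400L^2)$. By Markov's inequality again, with probability at least $0.99$, every linked pair has at most $M/1024$ such rows. Lemma 6 then gives

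$$\|\hat\beta^{(i)}-\beta^{(\ell)}\|\le32C\eta+t_k(\beta^{(\ell)})/\sqrt k.$$

For small $c$, the first term is at most the target $1/(d\rho)$. The total failure probability is at most $0.04$, and the number of queries is $O(M\eta^{-4}+\eta^{-2p})$. The decoding cost follows from Lemmas 4 and 5, since $M=O(n)$. This proves part 1.

In part 3, the rescaled vectors are at least $1/d$ apart. So are their signatures, because the proof of Lemma 3 gives $\|\theta(v)\|\ge\|v\|$ on $U$. Apply Lemma 4 with accuracy $\eta^{1/p}\le1/(4d)$, at a cost of $O(\eta^{-2})$ queries. Separation forces a bijection between the estimated and true signatures. Now repeat the argument above with part 2 of Lemma 5. ∎

### C. Proof of Part 2

**Outer design.** Draw independent signs $\chi_1,\dots,\chi_n$. A *block* is specified by a hash function $h:[n]\to[B]$, where $B$ is a power of two, and a set $S\subseteq[n]$. Let $\mathsf H$ be the $B\times B$ Hadamard matrix. The block has $B$ rows, and row $t$ has entries

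$$a_j=\chi_j\,\mathbf 1\{j\in S\}\,\mathsf H_{t,h(j)}.$$

Its measurements are the Hadamard transform of the bin sums $\sum_{j\in S:\,h(j)=b}\chi_j\beta_j$. If each measurement has error at most $\eta_1$, the inverse transform recovers the vector of bin sums with Euclidean error at most $\eta_1$.

Let $T$ be an odd integer of order $C\log n$, and let $n_0=\lceil\log_2n\rceil$. We use two groups of blocks, with independent uniformly random hash functions.

- **Location.** Take $T$ hash functions with $B\in[8k,16k)$. For each, use the $2n_0$ sets $S$ obtained by fixing one binary digit of $j-1$.
- **Estimation.** Take $T$ hash functions with $B'\in[8(TB+k),16(TB+k))$ bins, and $S=[n]$.

There are $O(k\log^2n)$ rows in total.

**Demixing.** Let $\eta=c/(\rho\log n)$. Apply Lemmas 3 and 4 and define linked pairs as before. Apply Hoeffding's inequality, over the signs $\chi_j$, to an orthonormal basis of $U$. With probability at least $0.99$, all rows satisfy $\|P_Ua\|\le H\sqrt{\log n}$ for a constant $H$.

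Apply Lemma 5 with $\delta=1/4$ to each scaled row $a/\sqrt{\log n}$. Repeat it $O(\log n)$ times with fresh row queries, take the median, and undo the scaling. With probability at least $0.99$, all measurements for all linked pairs have error at most $\eta_1=C\eta\sqrt{\log n}$.

**Decoding.** Fix a linked pair and write $\beta=\beta^{(\ell)}$. In each location bin, choose every binary digit according to which of its two estimated sums has larger magnitude. This gives a list $\mathcal J\subseteq[n]$ of at most $TB$ indices. For $j\in\mathcal J$, let $\hat\beta_j$ be the median, over the estimation blocks, of $\chi_j$ times the estimated sum in the bin of $j$. Set all other coordinates to zero.

The list $\mathcal J$ is independent of the estimation hash functions. Consider the following two events.

- Each $j\in\operatorname{supp}(\beta)$ is isolated from the rest of $\operatorname{supp}(\beta)$ by at least $3T/4$ location hash functions.
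- Each $j\in\mathcal J$ is isolated from the rest of $\mathcal J\cup\operatorname{supp}(\beta)$ by at least $3T/4$ estimation hash functions.

A single hash function fails to isolate $j$ with probability at most $1/8$. By Hoeffding's inequality, both events hold for all linked pairs except with probability $2L^2ne^{-T/32}\le0.01$.

**Error.** For the location hash function $h_t$, let $e_{t,b}$ be the largest error among the $2n_0$ sums in bin $b$. Then $\sum_be_{t,b}^2\le2n_0\eta_1^2$.

If $h_t$ isolates $j$ and $|\beta_j|>2e_{t,h_t(j)}$, then all digits are decoded correctly and $j\in\mathcal J$. So every $j\in\operatorname{supp}(\beta)\setminus\mathcal J$ satisfies $\beta_j^2\le4e_{t,h_t(j)}^2$ for at least $3T/4$ isolating hash functions. Isolated indices occupy distinct bins, and therefore

$$\sum_{j\notin\mathcal J}\beta_j^2\le\frac{16}{3T}\sum_{t,b}e_{t,b}^2\le11n_0\eta_1^2 .$$

For $j\in\mathcal J$, at least $T/2$ estimation blocks have error at least $|\hat\beta_j-\beta_j|$. At least $T/4$ of these isolate $j$, and in those the error equals the error of the bin sum. Summing squares in the same way gives

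$$\sum_{j\in\mathcal J}(\hat\beta_j-\beta_j)^2\le4\eta_1^2.$$

Thus $\|\hat\beta-\beta\|\le C\eta\log n\le1/(d\rho)$ for small $c$. The total failure probability is at most $0.05$.

**Cost.** The number of queries is $O(k\eta^{-4}\log^3n+\eta^{-2p})$. Demixing takes time linear in the number of row queries, and the signatures take $O(\eta^{-C})$ time. The fast Hadamard transforms, digit tests, and medians take $O(k\log^3n)$ time. Substituting $\eta$ proves part 2. ∎

## Appendix E. Proof of Theorem 3

Rescale so that $\sigma=1$, and thus $\varepsilon\le1$. We condition on the design, which is independent of the instance.

### A. The Dimension-free Term

Let $\nu_\varphi$ be the law of $\cos(\varphi+2\pi X/p)$, where $X$ is uniform on $\{0,\dots,p-1\}$. The Chebyshev polynomial $T_j$ has mean zero under $\nu_\varphi$ for $1\le j<p$. Hence these measures all have mean zero and share their moments of order below $p$. Also, $T_p=\cos(p\varphi)$ on the support of $\nu_\varphi$.

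We choose two values of $\varphi$.

- For $p=L$, take $\pi/(3L)$ and $2\pi/(3L)$. Both measures are uniform on $L$ points.
- For $p=2L-1$, take $0$ and $\pi/p$. Both measures have $L$ atoms, each of weight $1/p$ or $2/p$.

In each case the supports are disjoint, at some distance $c_L>0$. Put $\tau=3\varepsilon/c_L$, and form two instances by mapping each atom $t$ to $\tau te_1$. The instances are more than $2\varepsilon$ apart, so a successful decoder distinguishes them.

Let $f_0$ and $f_1$ be the two densities of the response to a query $x$, and let $\gamma$ be the standard normal density. Let $m_{i,j}$ be the $j$th moment of $x_1\tau t$ in instance $i$. Then $f_i/\gamma=\sum_jm_{i,j}\mathrm{He}_j/j!$, where the Hermite polynomials $\mathrm{He}_j$ are orthogonal under $\gamma$ with squared norms $j!$. Since the means are zero and $|x_1|\le1$, Jensen's inequality gives $f_1\ge e^{-\tau^2/2}\gamma$. Thus

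$$\mathrm{KL}(f_0\|f_1)\le\int\frac{(f_0-f_1)^2}{f_1}\le e^{\tau^2/2}\sum_{j\ge p}\frac{4\tau^{2j}}{j!}\le C\varepsilon^{2p}.$$

Success on both instances requires total variation distance at least $1/3$ between the two laws of the data. Pinsker's inequality gives $m\ge c\varepsilon^{-2p}$.

### B. The Sparsity Term

If $k\log(2n/k)$ is at most a constant, this term follows from the previous one, because $2p\ge4$. So assume that it exceeds a large constant.

Use equal weights. Let $v$ have a uniformly random support of size $k$, with independent uniform entries $\pm20\varepsilon/\sqrt k$ on it. Set

$$\beta^{(1)}=v,\qquad\beta^{(2)}=-v,\qquad\beta^{(\ell)}=100\ell e_1\quad(\ell\ge3).$$

For a query $x$, let $u=\langle x,v\rangle$, and let $P_v$ be the law of the response. By convexity and the bound $\mathrm{KL}\le\log(1+\chi^2)$,

$$\mathrm{KL}(P_v\|P_0)\le\mathrm{KL}\big(\tfrac12\mathcal N(u,1)+\tfrac12\mathcal N(-u,1)\,\big\|\,\mathcal N(0,1)\big)\le\log\cosh(u^2)\le\frac{u^4}2 .$$

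Since $\|x\|_\infty\le1$, averaging over the signs gives $\mathbb Eu^4\le3(20\varepsilon)^4$. The mutual information $\mathcal I$ between $v$ and the data is therefore at most $Cm\varepsilon^4$.

There are $\binom nk2^k\ge(2n/k)^k$ possible values of $v$. Two values within $\varepsilon$ of a common point differ in at most $k/100$ coordinates. So a ball of radius $\varepsilon$ contains at most

$$\sum_{j\le k/100}\binom nj2^j\le(200en/k)^{k/100}\le(2n/k)^{k/10}$$

of them. A fixed output of $L$ vectors thus succeeds with probability at most $\pi_*=L(2n/k)^{-0.9k}$. Fano's inequality gives

$$\frac23\le\frac{\mathcal I+\log2}{\log(1/\pi_*)},$$

and hence $m\ge ck\log(en/k)\,\varepsilon^{-4}$. Together with the dimension-free term, this proves the first claim.

### C. Separated Vectors

Take $\beta^{(1)}=v$ and $\beta^{(\ell)}=100\ell e_1$ for $\ell\ge2$. These vectors are separated. Now $\mathrm{KL}(P_v\|P_0)\le u^2/2$, so $\mathcal I\le Cm\varepsilon^2$. The same application of Fano's inequality gives $m\ge ck\log(en/k)\,\varepsilon^{-2}$ when $k\log(2n/k)$ is large. Otherwise, Pinsker's inequality for the two choices $\beta^{(1)}=0$ and $\beta^{(1)}=3\varepsilon e_1$ gives $m\ge c\varepsilon^{-2}$, which suffices. ∎
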